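\documentclass[12pt,reqno]{amsart}
\usepackage{mathtools,amssymb,amsthm,esint}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb R^n_+}
\newcommand{\md}{\,\mathrm d}
\newcommand{\en}{\mathfrak e}
\newcommand{\cR}{\mathcal R}
\newcommand{\bA}{\mathbf A}
\newcommand{\bS}{\mathbf S}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title[The Lane--Emden system in a half-space]{Nonexistence of positive solutions for the Lane--Emden system in a half-space without stability or boundedness assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

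\begin{document}

\begin{abstract}
We prove that the Dirichlet problem for the Lane--Emden system in a half-space of dimension at most three has no positive classical solution, whatever the positive exponents. In higher dimensions the same holds on an explicit region of exponents, which contains unbounded supercritical open sets independent of the dimension. No stability, monotonicity, boundedness or growth condition is imposed. The main step is a universal local energy estimate for supercritical systems.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Write $\HH=\{x=(x',x_n)\in\RR^n:x_n>0\}$ and let $p,q>0$. This paper concerns the Dirichlet problem
\begin{equation}\label{eq:LE}
-\Delta u=v^p,\quad -\Delta v=u^q\quad\text{in }\HH,\qquad u=v=0\quad\text{on }\partial\HH .
\end{equation}
A classical solution has both components in $C^2(\HH)\cap C(\overline{\HH})$. The question is whether a positive classical solution can exist when nothing is assumed about its behavior at infinity. Cheng, Huang and Zou~\cite{CHZ} excluded solutions that are stable outside a compact set. We remove the stability assumption, for all exponents if $n\le3$ and on an explicit region of exponents if $n\ge4$.

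By symmetry we always take $p\ge q$. When $pq>1$, put
\[
\alpha=\frac{2(p+1)}{pq-1},\qquad\beta=\frac{2(q+1)}{pq-1},\qquad d=\alpha+\beta+2 .
\]
Then $p\beta=\alpha+2$, $q\alpha=\beta+2$, $d=\alpha(q+1)=\beta(p+1)$, and
\begin{equation}\label{eq:d}
\frac1{p+1}+\frac1{q+1}=\frac{d-2}d .
\end{equation}
So $(p,q)$ is subcritical, critical or supercritical in $\RR^n$ according as $d>n$, $d=n$ or $d<n$. Set
\[
\kappa=1\quad\text{if }q\le2,\qquad
\kappa=\frac12+\frac{p+q+2}{4\sqrt{(p+1)(q+1)}}\quad\text{if }q>2 .
\]

\begin{definition}\label{def:adm}
Let $n\ge3$, $p\ge q>0$ and $pq>1$. The pair $(p,q)$ is \emph{admissible in dimension $n$} if either $d>n$, or $d<n$ and the interval $[2+\alpha,\kappa d]$ contains no integer $m\le n-1$.
\end{definition}

In dimension three, every pair with $pq>1$ and $d\ne3$ is admissible. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $n\ge1$ and $p\ge q>0$. If $n\le3$, or if $(p,q)$ is admissible in dimension $n$, then~\eqref{eq:LE} has no positive classical solution.
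\end{theorem}

\begin{corollary}\label{cor}
Let $p\ge q>0$ and $pq>1$. Problem~\eqref{eq:LE} has no positive classical solution in each of the following cases.
\begin{enumerate}
\item[\textup{(i)}] $n$ is arbitrary, $q\le2$, and $d<\lfloor2/q\rfloor+3$. For each $q\le2$ this holds for all large $p$; for instance, for $q=1$, $p>9$ and for $q=2$, $p>5$.
\item[\textup{(ii)}] $n$ is arbitrary and $5\le q<p\le5q$.
\item[\textup{(iii)}] $n\ge4$, $q\le2/(n-3)$, and $d\ne n$.
\end{enumerate}
\end{corollary}

The case $q=1$ is the Navier problem for $\Delta^2v=v^p$ with $v>0$ and $-\Delta v>0$. Theorem~\ref{thm:main} rests on an interior estimate which involves no boundary condition.

\begin{theorem}\label{thm:energy}
Let $(p,q)$ be admissible in dimension $n$. There are $C,\delta_0>0$, depending only on $n,p,q$, such that every positive $C^2$ solution of $-\Delta u=v^p$, $-\Delta v=u^q$ in a ball $B_{2r}\subset\RR^n$ satisfies
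\begin{equation}\label{eq:energy}
\fint_{B_r}(u^{q+1}+v^{p+1})\le C\bigl(\inf_{B_r}u\bigr)^{q+1}+C\bigl(\inf_{B_r}v\bigr)^{p+1}\le C^2r^{-d}.
\end{equation}
If moreover $r^\alpha\inf_{B_r}u\le\delta_0$, then $\sup_{B_r}u\le C\inf_{B_r}u$ and $\sup_{B_r}v\le C\inf_{B_r}v$.
\end{theorem}

Thus, for admissible exponents, all positive solutions obey the energy bound that is derived from stability in~\cite[Lemma 5.1]{CHZ} and~\cite[Lemma 2.6]{LS26}. For $n\ge4$ we make no assertion about pairs that are not admissible, which include those on the critical hyperbola. We do not claim that the factor $\kappa$ is optimal for $q>2$.

\subsection{Scalar equations}
For $-\Delta w=w^p$ in $\HH$ with zero boundary values, Gidas and Spruck~\cite{GS} excluded all positive solutions when $1<p\le(n+2)/(n-2)$. For larger $p$, bounded solutions were studied by Dancer~\cite{Da} and Farina~\cite{Fa}, and were ruled out for every $p>1$ by Chen, Lin and Zou~\cite{CLZ}. Boundedness was weakened to monotonicity in $x_n$ by Dupaigne, Sirakov and Souplet~\cite{DSS}, and to stability outside a compact set by Dupaigne, Farina and Petitt~\cite{DFP}. The local theory of the supercritical equation relies on a monotonicity formula; see Pacard~\cite{Pa} and Wang and Wei~\cite{WW}.

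\subsection{Elliptic systems}
Reichel and Zou~\cite{RZ} excluded all positive solutions of~\eqref{eq:LE} for $1<p,q\le(n+2)/(n-2)$. For $p,q>1$, Pol\'a\v cik, Quittner and Souplet~\cite[Theorem 4.2]{PQS} deduced the half-space theorem from the Liouville theorem in $\RR^n$. The latter was known in the subcritical range for $n\le4$, see Souplet~\cite{So}, and is proved in every dimension in the preprint~\cite{OAI}. It fails for $d\le n$, so this route stops at the critical hyperbola. For all $p,q>1$, nonexistence was proved for bounded solutions in~\cite{CLZ}, and for solutions bounded on finite strips by Li and Souplet~\cite{LS25}. A monotonicity formula is available when $q=1$~\cite{DDWW}; our proof uses none.

\subsection{Comparison with recent work}
The closest results are those of Li and Souplet~\cite{LS26}, for monotone solutions and $p,q\ge1$, and of Cheng, Huang and Zou~\cite{CHZ}, for solutions stable outside a compact set and $p,q>0$. They cover more exponents than Theorem~\ref{thm:main} when $n\ge4$, but only special solutions. We know of no earlier theorem for supercritical pairs $p\ne q$, in any dimension, without a hypothesis on the solution. The subcritical parts of our theorems are essentially due to~\cite{OAI,PQS}, and are included because they need no extra argument.

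Several tools come from other papers. The interaction measure, its virial identity and the comparison of parallel segments in Section~\ref{sec:local} are taken from~\cite{OAI}; we reprove them with the error term that we need. The sign behind that comparison is the one underlying continuous Steiner symmetrization~\cite{CHVY}, and it was used in~\cite{GHPY} to classify critical entire solutions. The study of concentration through a divergence-free limit stress goes back to Lin~\cite{Lin}; see also~\cite{WW}. Lemma~\ref{lem:cover} applies Serre's determinant inequality~\cite{Se} to projections of the stress. Projected stresses and related bounds on thin sets appear in work on the anisotropic Michael--Simon inequality~\cite{DP,FT,DGPR}. Lemma~\ref{lem:monotone} follows the strip comparison of~\cite{LS26}, modified so that it applies to singular solutions.

The new steps are the eigenvalue bound of Lemma~\ref{lem:eigen}, the induction on scales in Section~\ref{sec:energy}, the universal flux bound in Section~\ref{sec:flux}, and the proof of monotonicity without moving planes in Section~\ref{sec:end}.

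\subsection{Proof outline}
First, suppose that~\eqref{eq:energy} fails. The normalized energy then converges to a measure $\mu$ which carries a divergence-free stress $S=\Id-dA$ with $\tr A=1$. We show that $S\ge0$ and that the positive eigenvalues of $A$ have sum at most $\kappa$. Hence $\dim\ker S\le\min\{n-1,\kappa d\}$, and $\mu$ cannot concentrate in higher codimension than this. On the other hand, the points where $u$ has the critical size $r^{-\alpha}$ at scale $r$ form a set of codimension at least $2+\alpha$. Since $\dim\ker S$ is an integer, these facts conflict for admissible exponents. Sections~\ref{sec:local}--\ref{sec:energy} turn this into a proof of Theorem~\ref{thm:energy}.

Second, Section~\ref{sec:flux} bounds the integral of $u_{x_n}v_{x_n}$ over a boundary disc of radius $R$ by $CR^{n-1-d}$. This proves Theorem~\ref{thm:main} when $d>n-1$, and in particular when $n=3$.

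Third, for $d\le n-1$, we cut the superlevel sets of the sources into vertical segments. The vertical force on each bounded segment is zero, while the boundary and all higher segments push it upward. Section~\ref{sec:end} deduces that there are no bounded segments. The solution is then monotone, which is impossible.

\section{Local estimates and the interaction measure}\label{sec:local}

Until the proof of Theorem~\ref{thm:main}, we assume $n\ge3$, $p\ge q>0$ and $pq>1$; thus $p>1$. Constants depend only on $n,p,q$ and on the parameters indicated. A \emph{solution in a ball} is a positive $C^2$ solution of the two equations there; it is smooth. The equations are invariant under $(u,v)\mapsto(r^\alpha u(x+r\,\cdot),r^\beta v(x+r\,\cdot))$. We write
\[
f=v^p,\qquad g=u^q,\qquad\en=u^{q+1}+v^{p+1},\qquad f(B)=\int_Bf,
\]
and $\Gamma(z)=c_n|z|^{2-n}$ is the fundamental solution of $-\Delta$.

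A positive superharmonic function $w$ in $B_2$ satisfies the weak Harnack inequality
\begin{equation}\label{eq:WH}
\Bigl(\int_{B_\varrho}w^s\Bigr)^{1/s}+\int_{B_\varrho}(-\Delta w)\le C_{s,\varrho}\inf_{B_\varrho}w
\qquad\Bigl(0<s<\frac n{n-2},\ 0<\varrho<2\Bigr).
\end{equation}
For a solution in $B_2$ put $a=\inf_{B_1}u$ and $b=\inf_{B_1}v$. From~\eqref{eq:WH} and $pq>1$,
\begin{equation}\label{eq:ab}
b^p\le Ca,\qquad a^q\le Cb,\qquad a+b\le C,\qquad a^{q+1}+b^{p+1}\le Cab .
\end{equation}

Now let $(u,v)$ be a solution in $B_8$, and put $E=\int_{B_4}\en$. Let $u_0,v_0$ be the Dirichlet Green potentials of $f,g$ in $B_3$, and let $u_1=\Gamma*(f\mathbf 1_{B_3})$, $v_1=\Gamma*(g\mathbf 1_{B_3})$. Comparison with the Green functions of $B_3$ and $B_4$, together with Harnack's inequality, gives
\begin{equation}\label{eq:pot}
\begin{gathered}
0<u_0\le u,\qquad u_1\le Cu,\qquad u_1\le u+Cf(B_3)\qquad\text{in }B_3,\\
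\|u-u_0\|_{C^1(B_2)}\le Ca,\qquad\|u_1-u_0\|_{C^1(B_2)}\le Cf(B_3)\le Ca .
\end{gathered}
\end{equation}
The same holds with $v,g,b$ in place of $u,f,a$. Define the interaction measure and an error term by
\[
\md\pi=\Gamma(x-y)f(x)g(y)\md x\md y\ \text{ on }B_3\times B_3,\qquad
\cR=a\,g(B_3)+b\,f(B_3)+\int|x-y|\md\pi .
\]
The mass of $\pi$ is at most $CE$. With $\omega=(x-y)/|x-y|$, set
\[
\bA=\tfrac12\bigl(\Id-(n-2)\,\omega\otimes\omega\bigr),\qquad
\bS=\Id-d\bA=\tfrac d2\bigl((n-2)\,\omega\otimes\omega-\tfrac{d-2}d\Id\bigr).
\]
Then $\tr\bA=1$ and $\tr\bS=n-d$.

\begin{lemma}\label{lem:id}
Let $\zeta\in C_c^2(B_2)$ and $X\in C_c^2(B_2;\RR^n)$ have $C^2$ norm at most one.
\begin{enumerate}
\item[\textup{(i)}] Both $\int\zeta v^{p+1}$ and $\int\zeta u^{q+1}$ equal $\int\zeta(x)\md\pi+O(\cR)$.
\item[\textup{(ii)}] Both $\int\zeta\,\nabla u_0\otimes\nabla v_0$ and $\int\zeta\,\nabla u\otimes\nabla v_0$ equal $\int\zeta(x)\bA\md\pi+O(\cR)$. The same holds for $\int\zeta\,\nabla u\otimes\nabla v$ with error $O(\cR+ab)$.
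\item[\textup{(iii)}] $\int\bS:DX(x)\md\pi=O(\cR)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{(i)} By~\eqref{eq:pot}, $\int\zeta fv=\int\zeta fv_1+O(\cR)$ and $\int\zeta gu=\int\zeta gu_1+O(\cR)$. The main terms are $\int\zeta(x)\md\pi$ and $\int\zeta(y)\md\pi$, which differ by $O(\cR)$.

\emph{(ii)} We have $\|\nabla u_1\|_{L^1(B_2)}\le Ca$ and $\|\nabla v_1\|_{L^1(B_2)}\le Cg(B_3)\le Cb$. So by~\eqref{eq:pot} it suffices to treat $\nabla u_1\otimes\nabla v_1$. The Fourier transform gives
\[
\int_{\RR^n}\nabla\Gamma(z-x)\otimes\nabla\Gamma(z-y)\md z=\Gamma(x-y)\bA .
\]
It remains to show, with $\rho=|x-y|$, that
\[
\Bigl|\int_{\RR^n}(\zeta(z)-\zeta(x))\,\nabla\Gamma(z-x)\otimes\nabla\Gamma(z-y)\md z\Bigr|\le C\rho^{3-n}.
\]
The region $|z-x|\le2\rho$ contributes $O(\rho^{3-n})$. Outside it, replacing $y$ by $x$ costs at most $C\rho\int_{2\rho}^\infty s^{1-n}\md s\le C\rho^{3-n}$. The resulting kernel is even in $z-x$, so only the symmetric second difference of $\zeta$ matters. It contributes at most $C\int_{2\rho}^\infty\min\{s^2,1\}s^{1-n}\md s\le C\rho^{3-n}$.

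\emph{(iii)} Integration by parts and~\eqref{eq:pot} give
\begin{align*}
\int\Bigl(\frac{v^{p+1}}{p+1}+\frac{u^{q+1}}{q+1}\Bigr)\dv X
&=-\int X\cdot(f\nabla v_1+g\nabla u_1)+O(\cR)\\
&=(n-2)\int\frac{(X(x)-X(y))\cdot\omega}{|x-y|}\md\pi+O(\cR).
\end{align*}
On the left use~\eqref{eq:d} and (i), whose proof needs only a $C^1$ bound on the weight. On the right use Taylor's formula.
\end{proof}

We next describe the decomposition into segments, which is used here and in Section~\ref{sec:end}. Fix a unit vector $\xi$ and a continuous function $\phi\ge0$. For each line parallel to $\xi$ and each level $t>0$, take the connected components $I$ of the set where $\phi>t$ on that line. Let $\sigma_\phi$ be the measure on these segments obtained by counting components and integrating with respect to $t$ and to Lebesgue measure on $\xi^\perp$. The endpoints of the component through a given point are semicontinuous in the point and the level, so all quantities below are measurable. The layer-cake formula reads
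\begin{equation}\label{eq:layer}
\int\Psi\phi\md x=\int\Bigl(\int_I\Psi\Bigr)\md\sigma_\phi(I).
\end{equation}
Let $I,J$ lie on parallel lines at distance $\rho>0$, with coordinates $s,s'$ in the direction $\xi$ and midpoints $m_I,m_J$. Put $K(h)=c_n(\rho^2+h^2)^{(2-n)/2}$ and $\Phi_J(s)=\int_JK(s-s')\md s'$. The function $\Phi_J$ is even about $m_J$ and decreases with the distance to $m_J$. Hence, for $I=(s_-,s_+)$,
\begin{equation}\label{eq:sign}
\iint_{I\times J}K'(s-s')=\Phi_J(s_+)-\Phi_J(s_-)\quad\text{has the sign of }m_J-m_I .
\end{equation}

\begin{lemma}\label{lem:pos}
If $0\le\zeta\in C_c^2(B_2)$, then $\int\zeta(x)\bS\md\pi\ge-C\|\zeta\|_{C^2}\cR\,\Id$ as symmetric matrices.
\end{lemma}

\begin{proof}
\emph{Step 1: A cutoff.} Let $\chi=h(\tau)$, where $\tau(x)=\min\{1,(3-|x|)_+\}$ and $h(\tau)=\tau^n/(\tau^n+(1-\tau)^n)$. We claim that
\begin{equation}\label{eq:flat}
\chi(y)^{\gamma+2}\le\chi(x)^\gamma+C|x-y|^n\qquad\text{for }\gamma\in\{\alpha,\beta\}.
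\end{equation}
Fix $c\in(0,1)$ with $\lambda:=\bigl(\frac{1+c}{1-c}\bigr)^n\le1+2/\gamma$. If $|x-y|<c\min\{\tau(y),1-\tau(y)\}$, then $\log(1+\lambda t)\le\lambda\log(1+t)$ gives $-\log\chi(x)\le-\lambda\log\chi(y)$, and~\eqref{eq:flat} follows. Otherwise $\tau(y)\le C|x-y|$ or $1-\tau(x)\le C|x-y|$. Then $\chi(y)\le C|x-y|^n$ or $1-\chi(x)^\gamma\le C|x-y|^n$, respectively, and the claim follows again.

Put $\tilde u=\chi^\alpha u$, $\tilde v=\chi^\beta v$, $\tilde f=\tilde v^p=\chi^{\alpha+2}f$ and $\tilde g=\tilde u^q=\chi^{\beta+2}g$. By~\eqref{eq:pot} and~\eqref{eq:flat},
\begin{equation}\label{eq:super}
\tilde v\ge\Gamma*\tilde g-Cg(B_3),\qquad\tilde u\ge\Gamma*\tilde f-Cf(B_3)\qquad\text{in }B_3 .
\end{equation}

\emph{Step 2: Two segments.} Assume $\|\zeta\|_{C^2}\le1$. Fix $\xi$, and let $I=(s_-,s_+)$ and $J$ be segments of $\tilde f$ and $\tilde g$ on distinct lines. Their closures lie in $B_3$. For a continuous function $w\ge0$ on $\RR$ with primitive $Z$, set
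\[
e_I[w]=\Phi_J(s_-)\int_{s_-}^{m_I}w+\Phi_J(s_+)\int_{m_I}^{s_+}w=\int_I\bigl((Z-Z(m_I))\Phi_J\bigr)',
\]
and define $e_J[w]$ by exchanging $I$ and $J$. Both increase with $w$. With $K,K'$ evaluated at $s-s'$,
\begin{align*}
e_I[w]+e_J[w]={}&\iint_{I\times J}\bigl[(w(s)+w(s'))K+(Z(s)-Z(s'))K'\bigr]\\
&+(Z(m_J)-Z(m_I))\iint_{I\times J}K' .
\end{align*}
The last term is nonnegative by~\eqref{eq:sign}. Let $\zeta_I,\zeta_J$ be the restrictions of $\zeta$ to the two lines, and take $w=\min\{\zeta_I,\zeta_J\}$. If $x\in I$ and $y\in J$ have coordinates $s,s'$, then $w=\zeta(x)+O(|x-y|)$ between $s$ and $s'$, and $(s-s')K'=-(n-2)(\omega\cdot\xi)^2K$. Therefore
\begin{equation}\label{eq:pair}
e_I[\zeta_I]+e_J[\zeta_J]\ge\iint_{I\times J}\bigl[\zeta(x)\bigl(2-(n-2)(\omega\cdot\xi)^2\bigr)-C|x-y|\bigr]\Gamma(x-y).
\end{equation}

\emph{Step 3: Integration.} At both ends of a segment $I$ of level $t$ we have $\tilde v=t^{1/p}$. So~\eqref{eq:layer} and~\eqref{eq:super} give
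\[
\frac p{p+1}\int\zeta v^{p+1}=\int t^{1/p}\Bigl(\int_I\zeta\Bigr)\md\sigma_{\tilde f}
\ge\iint e_I[\zeta_I]\md\sigma_{\tilde f}\md\sigma_{\tilde g}-Cf(B_3)g(B_3).
\]
Add the corresponding inequality for $u$, and use~\eqref{eq:pair} and Lemma~\ref{lem:id}(i). If $\zeta(x)\ne0$, then $\chi(x)=1$ and $1-\chi(y)^{\beta+2}\le C|x-y|$, so $\tilde f\tilde g$ may be replaced by $fg$ at the cost $O(\cR)$. We obtain
\[
\Bigl(2-\frac{d-2}d\Bigr)\int\zeta(x)\md\pi\ge\int\zeta(x)\bigl(2-(n-2)(\omega\cdot\xi)^2\bigr)\md\pi-C\cR ,
\]
which is the assertion.
\end{proof}

We shall twice use the following absorption argument; compare~\cite{Si}.

\begin{lemma}\label{lem:absorb}
For $l\ge1$ and $N\ge0$ there are $\delta,C>0$ with the following property. Let $\nu$ be a finite measure on $B_{3/2}\subset\RR^l$ such that $\nu(B_r(x))\le\delta\nu(B_{8r}(x))+Mr^{-N}$ whenever $B_{16r}(x)\subset B_{3/2}$. Then $\nu(B_1)\le CM$.
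\end{lemma}

\begin{proof}
Let $Q<\infty$ be the supremum of $r^N\nu(B_{8r}(x))$ over these $x,r$. Cover $B_{8r}(x)$ by $C(l)$ balls $B_{r/2}(y)$ with $y\in B_{8r}(x)$. The hypothesis applies to each of them, so $Q\le C(l)2^N(\delta Q+M)$. Choose $\delta$ small and cover $B_1$.
\end{proof}

\section{The stress of a concentrating sequence}\label{sec:conc}

Call a sequence of solutions in $B_8$ \emph{concentrating} if $a^{q+1}+b^{p+1}=o(E)$. We omit the index of the sequence. Since $\|u\|_{L^1(B_4)}\le Ca$ and $\|v\|_{L^1(B_4)}\le Cb$, H\"older's inequality gives the first two of the relations
\begin{equation}\label{eq:small}
f(B_4)=o(E^{\frac p{p+1}}),\qquad g(B_4)=o(E^{\frac q{q+1}}),\qquad\cR=o(E).
\end{equation}
The third follows from $\int|x-y|\md\pi\le C\delta E+C_\delta\,a\,g(B_3)$, valid for every $\delta>0$.

After passing to a subsequence, there are a finite measure $\mu$ on $B_2$ and a bounded symmetric matrix field $A$ such that
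\[
\frac1E\int\zeta(x)\md\pi\to\int\zeta\md\mu,\qquad
\frac1E\int\zeta(x)\bA\md\pi\to\int\zeta A\md\mu\qquad(\zeta\in C_c(B_2)).
\]
Put $S=\Id-dA$. Lemmas~\ref{lem:id} and~\ref{lem:pos} show that $\en/E\rightharpoonup2\mu$ in $B_2$, so that $\mu(B_2)\le1$, and that
\begin{equation}\label{eq:S}
\dv(S\mu)=0,\qquad\text{and}\qquad S\ge0,\quad\tr A=1,\quad\tr S=n-d\quad\mu\text{-a.e.}
\end{equation}
The field $A$ is a limit of averages of $\nabla u_0\otimes\nabla v_0$. It is nonnegative if $u=v$ and $p=q$, but has no evident sign otherwise. The next lemma supplies a substitute.

\begin{lemma}\label{lem:eigen}
At $\mu$-almost every point, the sum of the positive eigenvalues of $A$ is at most $\kappa$.
\end{lemma}

\begin{proof}
Fix $\zeta\in C_c^\infty(B_2)$. Constants may depend on $\zeta$.

\emph{Step 1: The case $q\le2$.} We show that $A\ge0$. Let $\xi$ be a unit vector, $\psi=\partial_\xi v_0$ and $w=u^{1-q}$. Then $w(-\Delta\psi)=q\,\partial_\xi u$. We claim that
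\begin{equation}\label{eq:hardy}
2q\int\zeta^2\,\partial_\xi u\,\partial_\xi v_0\ge-C\int_{B_2}w\psi^2 .
\end{equation}
If $1\le q\le2$, the function $(s,t)\mapsto t^{1-q}s^2$ is convex on $\RR\times(0,\infty)$ and nonincreasing in $t$. As $u$ is superharmonic, $-\Delta(w\psi^2)\le2w\psi(-\Delta\psi)$, and~\eqref{eq:hardy} follows. If $q<1$, then $2w\psi(-\Delta\psi)\ge w(-\Delta\psi^2)$ and $-\Delta w\ge\frac q{1-q}|\nabla w|^2/w$. The latter inequality gives $-\Delta(\zeta^2w)\ge-Cw$, and~\eqref{eq:hardy} follows on integrating by parts twice.

It remains to prove that $\int_{B_2}w\psi^2=o(E)$. For $0<\delta<1$ let $k(z)=|z|^{1-n}\mathbf 1_{|z|<\delta}$, so that $\|k\|_1\le C\delta$. In $B_2$,
\[
|\psi|\le Ck*g+C_\delta\,g(B_3).
\]
If $q\le1$, the inequalities of H\"older and Young and~\eqref{eq:small} give
\[
\int_{B_2}w\psi^2\le E^{\frac{1-q}{1+q}}\|\psi\|^2_{L^{(q+1)/q}(B_2)}\le C\delta^2E+o(E).
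\]
If $1<q\le2$, then $u^{q-1}$ is superharmonic. Since $k$ is radial,
\[
(k*g)^2\le(k*u^{q-1})(k*u^{q+1})\le C\delta\,u^{q-1}\,k*u^{q+1},
\]
and so $\int_{B_2}w(k*g)^2\le C\delta^2E$. Moreover $w\le Ca^{1-q}$ in $B_2$. With $s=1/n$, inequality~\eqref{eq:WH} gives
\[
a^{1-q}g(B_3)^2\le a^{1-q}\int_{B_3}u^{q-1+s}\int_{B_3}u^{q+1-s}\le Ca^sE^{1-\frac s{q+1}}=o(E).
\]
As $\delta$ is arbitrary, $\int_{B_2}w\psi^2=o(E)$ in both cases. Lemma~\ref{lem:id}(ii) and~\eqref{eq:hardy} now give $\int\zeta^2A\xi\cdot\xi\md\mu\ge0$. Thus $A\ge0$, and its eigenvalues have sum $1=\kappa$.

\emph{Step 2: The case $q>2$.} In $B_3$ put
\begin{gather*}
L=\log\frac{u_0^{q+1}}{v_0^{p+1}},\qquad F=v_0\nabla u_0-u_0\nabla v_0,\\
Q=(q+1)\frac{v_0}{u_0}|\nabla u_0|^2+(p+1)\frac{u_0}{v_0}|\nabla v_0|^2 .
\end{gather*}
Then
\[
F\cdot\nabla L=Q-(p+q+2)\nabla u_0\cdot\nabla v_0,\qquad-\dv F=v_0f-u_0g,\qquad|F|^2\le2u_0v_0Q .
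\]
We also have
\begin{equation}\label{eq:log}
L\,(v_0f-u_0g)\le pf\,(v-v_0)+qg\,(u-u_0).
\end{equation}
Indeed, if both factors on the left are positive, then $u_0^{q+1}\le u_0g<v_0v^p$, so $v_0L\le pv_0\log(v/v_0)\le p(v-v_0)$. The case of two negative factors is symmetric, and otherwise the left side is nonpositive. Integrate $\dv(\zeta^2LF)$ and use~\eqref{eq:log}, \eqref{eq:pot} and Young's inequality. For every $\delta\in(0,1)$ we get
\begin{equation}\label{eq:entropy}
(1-\delta)\int\zeta^2Q\le(p+q+2)\int\zeta^2\,\nabla u_0\cdot\nabla v_0+C\cR+C_\delta\int_{B_2}u_0v_0L^2 .
\end{equation}

We claim that the last integral is $o(E)$. Splitting $\Gamma$ at distance $\varrho$ gives $\|u_0\|_{L^{(p+1)/p}(B_2)}\le C\varrho^2E^{p/(p+1)}+C_\varrho f(B_3)$. Hence $\int_{B_2}u_0^{(p+1)/p}=o(E)$ by~\eqref{eq:small}, while $\int_{B_2}u_0^{q+1}\le E$. By interpolation, and by the same argument for $v_0$,
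\[
\int_{B_2}u_0^r=o(E)\ \text{ for }\tfrac{p+1}p<r<q+1,\qquad
\int_{B_2}v_0^{r'}=o(E)\ \text{ for }\tfrac{q+1}q<r'<p+1 .
\]
These two ranges are nonempty and H\"older conjugate. Fix conjugate exponents $r,r'$ in them. For small $s>0$, the bound $L^2\le C_s\cosh(sL)$ and Young's inequality give
\[
u_0v_0L^2\le C_s\sum_\pm\Bigl(u_0^{r(1\pm s(q+1))}+v_0^{r'(1\mp s(p+1))}\Bigr),
\]
with all exponents in the above ranges. This proves the claim.

The sum of the singular values of $\nabla u_0\otimes\nabla v_0$ is $|\nabla u_0||\nabla v_0|$, which is at most $Q/(2\sqrt{(p+1)(q+1)})$. Denote this matrix norm by $|\cdot|_1$. Then~\eqref{eq:entropy}, Lemma~\ref{lem:id}(ii) and $\tr A=1$ give
\[
\Bigl|\int\zeta^2A\md\mu\Bigr|_1\le(2\kappa-1)\int\zeta^2\md\mu .
\]
Thus $|A|_1\le2\kappa-1$ almost everywhere. The positive eigenvalues have sum $\frac12(|A|_1+\tr A)\le\kappa$.
\end{proof}

\begin{lemma}\label{lem:cover}
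Let $(p,q)$ be admissible. There is an integer $k\in[1,n]$, depending only on $n,p,q$, with $k>n-2-\alpha$ and the following property. If a Borel set $Z\subset B_{3/2}$ is covered by $N$ balls of radius $\rho$, then $\mu(Z)\le CN^{1/k}\rho$.
\end{lemma}

\begin{proof}
If $d>n$, then~\eqref{eq:S} forces $\mu=0$, and we take $k=n$. Let $d<n$, let $m$ be the integer part of $\min\{n-1,\kappa d\}$, and put $k=n-m$. Admissibility says that $m<2+\alpha$.

Let $0\le\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of $S$. If $m=n-1$, their sum is $n-d>0$. Otherwise Lemma~\ref{lem:eigen} gives $\lambda_1+\dots+\lambda_{m+1}\ge m+1-\kappa d>0$. In both cases the $k$ largest eigenvalues are at least some $c>0$. For a coordinate $k$-plane $P$, let $S_P$ be the corresponding principal submatrix. The sum of the minors $\det S_P$ is the $k$th elementary symmetric function of the eigenvalues, so
\begin{equation}\label{eq:minors}
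\sum_P(\det S_P)^{1/k}\ge c\qquad\mu\text{-a.e.}
\end{equation}

We use the following form of Serre's inequality~\cite{Se}. If $M\ge0$ is a smooth compactly supported symmetric matrix field on $\RR^k$ and $O\subset\RR^k$ is open and bounded, then
\begin{equation}\label{eq:serre}
\int_O(\det M)^{1/k}\le C|O|^{1/k}\int_{\RR^k}|\dv M| .
\end{equation}
We recall the proof. The Brenier map from $O$ to the centered ball of equal volume is the gradient of a convex function $\varphi$ on $\RR^k$ with $|\nabla\varphi|\le C|O|^{1/k}$. The absolutely continuous part of $D^2\varphi$ has determinant one almost everywhere in $O$; see~\cite[Theorems 2.12 and 4.8]{Vi}. Hence $k\int_O(\det M)^{1/k}\le\int M:D^2\varphi=-\int\dv M\cdot\nabla\varphi$.

Let $\Pi$ be the orthogonal projection onto $P$, and fix $0\le\eta\in C_c^\infty(B_2)$ equal to one on $B_{3/2}$. Test $\dv(S\mu)=0$ with $\eta\,Y\circ\Pi$, where $Y\in C^1(P;P)$. This shows that the divergence of $\Pi_\#(\eta S_P\mu)$ has total variation at most $C$. Apply~\eqref{eq:serre} to mollifications of this measure. Since $\det^{1/k}$ is concave and homogeneous of degree one on nonnegative matrices, we obtain in the limit
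\[
\int_{\Pi^{-1}(O)}\eta\,(\det S_P)^{1/k}\md\mu\le C|O|^{1/k}.
\]
Take for $O$ the projection of the union of the $N$ balls, sum over $P$, and use~\eqref{eq:minors}.
\end{proof}

\section{Induction on scales and the energy estimate}\label{sec:energy}

In this section $(p,q)$ is admissible and $\varepsilon=\min\{\frac2{\alpha+2},\frac1{2n}\}$. For a solution in $B_{8r}(x)$ set
\begin{gather*}
a(x,r)=r^\alpha\inf_{B_r(x)}u,\qquad E(x,r)=\int_{B_{4r}(x)}\en,\\
W(x,r)=\iint_{B_r(x)\times B_r(x)}\Gamma(y-z)f(y)g(z)\md y\md z .
\end{gather*}
The quantities $a(x,r)$ and $W(x,r)/E(x,r)$ are invariant under scaling, and $W(x,r)\le CE(x,r)$. For $0<\theta<1/16$, fix a maximal $\theta/2$-separated set $\{x_i\}\subset B_1$. The balls $\overline B_{4\theta}(x_i)$ have bounded overlap. For a solution in $B_8$ we have
\begin{equation}\label{eq:split}
W(0,1)\le\sum_iW(x_i,\theta)+C_\theta f(B_1)g(B_1),
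\end{equation}
and we put
\[
\Sigma(\theta)=\sum_i\Bigl(\frac{a(x_i,\theta)}a\Bigr)^\varepsilon\frac{E(x_i,\theta)}E .
\]
The next lemma says that most of the energy lies where the scaled size of $u$ decreases.

\begin{lemma}\label{lem:step}
Consider a sequence of solutions in $B_8$ which is concentrating or satisfies $a\to0$. Along a subsequence, $\limsup\Sigma(\theta)\to0$ as $\theta\to0$.
\end{lemma}

\begin{proof}
Averaging $u\le u_1+Ca$ over $B_\theta(x_i)$ gives
\begin{equation}\label{eq:wolff}
a(x_i,\theta)\le C\theta^\alpha\Bigl(a+\sum_\rho\rho^{2-n}f(B_\rho(x_i))\Bigr),
\end{equation}
where $\rho$ runs through the numbers $\theta,2\theta,4\theta,\dots$ not exceeding $1/16$.

\emph{Step 1: A concentrating subsequence.} Pass to a further subsequence for which $\mu$ exists and $f/a\rightharpoonup\nu$ in $B_2$. By~\eqref{eq:WH}, $\nu(B_2)\le C$. For $t>0$, the set $\{x\in B_{3/2}:\nu(B_{6\rho}(x))>t\}$ is covered by at most $C/t$ balls of radius $12\rho$. By Lemma~\ref{lem:cover}, its $\mu$-measure is at most $C\min\{1,\rho t^{-1/k}\}$. Since $\varepsilon<1/k$,
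\[
\sum_i\nu(\overline B_\rho(x_i))^\varepsilon\mu(\overline B_{4\theta}(x_i))
\le C\int_{B_{3/2}}\nu(B_{6\rho}(x))^\varepsilon\md\mu(x)\le C\rho^{k\varepsilon}.
\]
Hence~\eqref{eq:wolff} gives
\[
\limsup\Sigma(\theta)\le C\theta^{\alpha\varepsilon}\Bigl(1+\sum_\rho\rho^{(k+2-n)\varepsilon}\Bigr)
\le C\bigl(\theta^{\alpha\varepsilon}+\theta^{(k+2+\alpha-n)\varepsilon}\bigr)\log\frac1\theta .
\]
Both exponents are positive.

\emph{Step 2: No concentrating subsequence.} Now $a\to0$ and $E=O(a^{q+1}+b^{p+1})$. By~\eqref{eq:ab} and $q>1/p$, this gives $E=O(a^{(p+1)/p})$. Therefore
\[
\|v_0\|_{L^{p+1}(B_3)}=O(a^{1/p}),\qquad\|v_0\|_{L^1(B_3)}\le Cg(B_3)\le CE^{\frac q{q+1}}=o(a^{1/p}),
\]
where the last step uses $pq>1$. By interpolation, $\int_{B_3}v_0^p=o(a)$. In $B_2$ we have $f\le Cb^p+Cv_0^p\le Ca+Cv_0^p$, so $f(B_\rho(x_i))\le Ca\rho^n+o(a)$. Now~\eqref{eq:wolff} yields $\limsup\Sigma(\theta)\le C\theta^{\alpha\varepsilon}$.
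\end{proof}

\begin{lemma}\label{lem:W}
Every solution in $B_8$ satisfies $W(0,1)\le Ca^\varepsilon E$.
\end{lemma}

\begin{proof}
For a solution in $B_8$, let $\Lambda$ be the supremum of $W(x,r)/(a(x,r)^\varepsilon E(x,r))$ over all balls with $B_{2r}(x)\subset B_2$. On $\overline B_4$ the solution is bounded above and below, so this quotient is $O(r^{2-\alpha\varepsilon})$. Thus $\Lambda$ is finite.

Suppose that $\Lambda\to\infty$ along a sequence. Rescale a ball on which the quotient is at least $\Lambda/2$ to the unit ball. The new solutions satisfy
\[
W(0,1)\ge\tfrac12\Lambda a^\varepsilon E,\qquad W(x_i,\theta)\le\Lambda\,a(x_i,\theta)^\varepsilon E(x_i,\theta).
\]
Since $W(0,1)\le CE$, we have $a\to0$. Next, $f(B_1)\le C\min\{a,E^{p/(p+1)}\}$ and $g(B_1)\le CE^{q/(q+1)}$. As $\frac\alpha{\alpha+2}\cdot\frac p{p+1}=\frac1{q+1}$, it follows that
\[
f(B_1)g(B_1)\le Ca^{\frac2{\alpha+2}}E\le Ca^\varepsilon E .
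\]
Dividing~\eqref{eq:split} by $\Lambda a^\varepsilon E$ gives $\frac12\le\Sigma(\theta)+C_\theta/\Lambda$ for every $\theta$. This contradicts Lemma~\ref{lem:step}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
\emph{Step 1: The energy estimate.} For a concentrating sequence, \eqref{eq:split}, Lemma~\ref{lem:W}, \eqref{eq:ab} and~\eqref{eq:small} give $W(0,1)\le C\Sigma(\theta)E+o(E)$ for each fixed $\theta$. By Lemma~\ref{lem:step}, $W(0,1)=o(E)$ along a subsequence. Lemma~\ref{lem:id}(i), with $\zeta$ supported in $B_{3/4}$, then gives $\int_{B_{1/2}}\en=o(E)$ along that subsequence. Consequently, for every $\delta>0$, all solutions in $B_8$ satisfy
\begin{equation}\label{eq:delta}
\int_{B_{1/2}}\en\le\delta\int_{B_4}\en+C_\delta(a^{q+1}+b^{p+1}).
\end{equation}
Indeed, counterexamples with $C_\delta\to\infty$ would form a concentrating sequence.

By scaling it suffices to prove the theorem for a solution in $B_2$. If $B_{16r}(x)\subset B_{3/2}$, then~\eqref{eq:WH} gives $\inf_{B_{2r}(x)}u\le Cr^{-n}a$ and $\inf_{B_{2r}(x)}v\le Cr^{-n}b$. Rescaling~\eqref{eq:delta}, we find
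\[
\int_{B_r(x)}\en\le\delta\int_{B_{8r}(x)}\en+C_\delta r^{-np}(a^{q+1}+b^{p+1}).
\]
Lemma~\ref{lem:absorb} and~\eqref{eq:ab} now prove~\eqref{eq:energy}.

\emph{Step 2: The Harnack inequality.} Put $m_0=\max\{a^{1/\alpha},b^{1/\beta}\}$. By~\eqref{eq:ab}, $m_0$ is small when $a$ is small. Fix $x\in B_{3/2}$. For $r\le1/8$ let $\bar u(r),\bar v(r)$ be the means over $\partial B_r(x)$, and let $m=\max\{\bar u^{1/\alpha},\bar v^{1/\beta}\}$. Superharmonicity and~\eqref{eq:WH} give $m(1/8)\le Cm_0$. By~\eqref{eq:energy} and H\"older's inequality,
\[
-\bar u'(r)=\frac rn\fint_{B_r(x)}f\le Cr\,m^{\alpha+2},\qquad-\bar v'(r)\le Cr\,m^{\beta+2}.
\]
Thus $(m^{-2})'\le Cr$ almost everywhere, and $m(0)\le2m(1/8)$ if $m_0$ is small. So $u\le Cm_0^\alpha$ and $v\le Cm_0^\beta$ in $B_{3/2}$. If $m_0^\alpha=a$, then $u\le Ca$ and $-\Delta v\le Ca^q\le Cb$ in $B_{3/2}$, whence $v\le Cb$ in $B_1$. The case $m_0^\beta=b$ is symmetric.
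\end{proof}

\section{The boundary flux}\label{sec:flux}

In this section we assume that $(p,q)$ is admissible or that $n=d=3$. The tensor of the Rellich identity~\cite{Mi},
\[
T=\nabla u\otimes\nabla v+\nabla v\otimes\nabla u-\Bigl(\nabla u\cdot\nabla v-\frac{u^{q+1}}{q+1}-\frac{v^{p+1}}{p+1}\Bigr)\Id ,
\]
satisfies $\dv T=0$.

\begin{lemma}\label{lem:T}
For a solution in $B_8$ and $\zeta\in C_c^2(B_1)$, we have $\bigl|\int\zeta T\bigr|\le C\|\zeta\|_{C^2}\,ab$.
\end{lemma}

\begin{proof}
Writing $\zeta$ as a difference and normalizing, we may assume $0\le\zeta\in C_c^2(B_2)$ and $\|\zeta\|_{C^2}\le1$. Lemma~\ref{lem:id} and~\eqref{eq:d} give
\[
\int\zeta T=-\frac2d\int\zeta(x)\bS\md\pi+O(\cR+ab).
\]
In the admissible case the right side is $O(E+ab)$, and $E\le Cab$ by~\eqref{eq:energy} and~\eqref{eq:ab}. If $n=d=3$, then $\int|x-y|\md\pi=c_3f(B_3)g(B_3)$, so $\cR\le Cab$. The matrix $\int\zeta(x)\bS\md\pi$ has trace zero and is at least $-Cab\,\Id$ by Lemma~\ref{lem:pos}. Hence it is $O(ab)$.
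\end{proof}

From now on $(u,v)$ is a positive classical solution of~\eqref{eq:LE}. By boundary regularity, $u,v\in C^1(\overline{\HH})$. With $y^*=(y',-y_n)$, the Green function of $\HH$ is
\begin{equation}\label{eq:G}
G(x,y)=\Gamma(x-y)-\Gamma(x-y^*)\asymp\frac{x_ny_n}{|x-y|^{n-2}|x-y^*|^2},
\end{equation}
where $\asymp$ means that the ratio lies between two positive constants. For $pq>1$, every positive classical solution satisfies $u=Gf$ and $v=Gg$; see~\cite[Lemma 2.1(iii)]{CHZ}. Define
\[
U(x)=\int_{\HH}\frac{y_nf(y)}{|x-y^*|^n}\md y,\qquad V(x)=\int_{\HH}\frac{y_ng(y)}{|x-y^*|^n}\md y\qquad(x\in\overline{\HH}).
\]
These functions vary by a bounded factor on each ball $B_{x_n/2}(x)$. For $\frac18\le\theta\le\frac12$, both the infimum and the mean of $G(\cdot,y)$ over $B_{\theta x_n}(x)$ are comparable to $x_ny_n|x-y^*|^{-n}$. With~\eqref{eq:ab}, this gives
\begin{equation}\label{eq:UV}
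\inf_{B_{\theta x_n}(x)}u\asymp x_nU(x),\qquad\inf_{B_{\theta x_n}(x)}v\asymp x_nV(x),\qquad U(x)V(x)\le Cx_n^{-d}.
\end{equation}
Let $z\in\partial\HH$. Fatou's lemma gives $U(z)\le Cu_{x_n}(z)$. If $|z'-x'|\le x_n$, then $|z-y^*|\le3|x-y^*|$. Therefore
\begin{equation}\label{eq:hopf}
U(x)\le Cu_{x_n}(z),\qquad V(x)\le Cv_{x_n}(z)\qquad(x\in\overline{\HH},\ z\in\partial\HH,\ |z'-x'|\le x_n).
\end{equation}

\begin{proposition}\label{prop:flux}
For every $z\in\partial\HH$ and $R>0$,
\begin{equation}\label{eq:flux}
\mathcal F(z,R):=\int_{B_R(z)\cap\partial\HH}u_{x_n}v_{x_n}\le CR^{n-1-d}.
\end{equation}
If $(p,q)$ is admissible, then also
\begin{equation}\label{eq:global}
\int_{B_R(x)\cap\HH}\en\le CR^{n-d}\qquad(x\in\overline{\HH},\ R>0).
\end{equation}
\end{proposition}

\begin{proof}
Take a partition of unity $\{\zeta_i\}$ on $\HH$ subordinate to balls $B_i=B_{\ell_i}(z_i)$ of bounded overlap, where $\ell_i=(z_i)_n/8$ and $|D^j\zeta_i|\le C\ell_i^{-j}$ for $j\le2$. Let $\phi\ge0$ be a standard cutoff equal to one on $B_r(z)$ and supported in $B_{2r}(z)$. The balls $B_i$ that meet $B_{2r}(z)$ lie in $B_{3r}(z)$. On the boundary, $Te_n\cdot e_n=u_{x_n}v_{x_n}$. The divergence theorem, the rescaled Lemma~\ref{lem:T} and~\eqref{eq:UV} give
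\[
\mathcal F(z,r)\le-\sum_i\int\zeta_i\,Te_n\cdot\nabla\phi\le\frac Cr\int_{B_{3r}(z)\cap\HH}UV .
\]
Use~\eqref{eq:hopf} where $x_n<\delta r$, and~\eqref{eq:UV} where $x_n\ge\delta r$. This yields
\[
\mathcal F(z,r)\le C\delta\,\mathcal F(z,3r)+C_\delta r^{n-1-d}\qquad\text{for every }\delta>0 .
\]
Lemma~\ref{lem:absorb}, with $l=n-1$ and $N=d$, gives $\mathcal F(0,1)\le C$. Translation and scaling give~\eqref{eq:flux}.

In the admissible case, \eqref{eq:energy}, \eqref{eq:ab} and~\eqref{eq:UV} give $\int_{B_i}\en\le C\int_{B_i}UV$. By~\eqref{eq:hopf}, $\int_{B_{2r}(z)\cap\HH}\en\le Cr\,\mathcal F(z,3r)\le Cr^{n-d}$. This proves~\eqref{eq:global} when $x_n<2R$. For $x_n\ge2R$ it follows from~\eqref{eq:energy}.
\end{proof}

\section{Vertical segments and monotonicity}\label{sec:end}

In the three lemmas of this section, $(p,q)$ is admissible and $n\ge4$. We begin with a Liouville theorem for monotone solutions. It will be applied to limits that may be singular, so we cannot quote~\cite{LS26} or~\cite{CHZ}. The comparison with $x_n\bar u/H$, the trigonometric average and the exponential weight below follow~\cite{LS26}. We use the limits $\bar u,\bar v$ as weights in place of the normal derivatives, so that no stability is needed.

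\begin{lemma}\label{lem:monotone}
Let $u,v\ge0$ be measurable functions on $\HH$ which satisfy~\eqref{eq:global} and, almost everywhere, $u=G(v^p)$ and $v=G(u^q)$. If $v$ is nondecreasing in $x_n$, then $u=v=0$ almost everywhere.
\end{lemma}

\begin{proof}
\emph{Step 1: A linear system.} The kernel $G(x+he_n,y+he_n)$ increases to $\Gamma(x-y)$ as $h\to\infty$. Hence $u$ is also nondecreasing in $x_n$. Let $\bar u(x'),\bar v(x')$ be the limits as $x_n\to\infty$, and put $\bar f=\bar v^p$, $\bar g=\bar u^q$. By~\eqref{eq:global} and monotone convergence,
\begin{equation}\label{eq:limit}
\int_{|x'|<R}(\bar u^{q+1}+\bar v^{p+1})\le CR^{n-1-d},\qquad\bar u=Y_0*\bar f,\qquad\bar v=Y_0*\bar g,
\end{equation}
where $Y_0$ is the Newton kernel of $\RR^{n-1}$. Suppose that $(u,v)\ne(0,0)$. Then $0<\bar u,\bar v<\infty$ almost everywhere.

Put $w=G(\bar u^{q-1}u)$, so that $w\le G\bar g\le\bar v$. The measure $G(x,y)\bar g(y')\md y/\bar v(x')$ has mass at most one. Jensen's inequality and $pq>1$ give
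\[
(v/\bar v)^p\le G\bigl(\bar g\,(u/\bar u)^{pq}\bigr)/\bar v\le w/\bar v .
\]
Thus $-\Delta u\le\bar v^{p-1}w$ and $-\Delta w=\bar u^{q-1}u$ in $\HH$. The pair $(x_n\bar u,x_n\bar v)$ satisfies these relations with equality.

Fix $H>0$. Let $w_1=(u-x_n\bar u/H)_+$ and $w_2=(w-x_n\bar v/H)_+$ in $\HH$, extended by zero to $\RR^n$. Both vanish for $x_n\ge H$. We claim that
\begin{equation}\label{eq:kato}
-\Delta w_1\le\bar v^{p-1}w_2,\qquad-\Delta w_2\le\bar u^{q-1}w_1\qquad\text{in }\mathcal D'(\RR^n).
\end{equation}
The odd extension $z$ of $u-x_n\bar u/H$, or of $w-x_n\bar v/H$, has $\Delta z\in L^1_{\rm loc}(\RR^n)$, because $u,w$ are Green potentials of functions integrable on bounded sets. For smooth odd $z$, Kato's inequality gives $-\Delta(z_+\mathbf 1_{\HH})\le(-\Delta z)_+\mathbf 1_{\HH}$ in $\mathcal D'(\RR^n)$. Mollification with a radial kernel extends this to our $z$ and proves~\eqref{eq:kato}.

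\emph{Step 2: Averaging.} Define functions $0\le\varphi,\psi\le H$ on $\RR^{n-1}$ by
\[
\bar u\varphi=\int_0^Hw_1\cos(x_n/H)\md x_n,\qquad\bar v\psi=\int_0^Hw_2\cos(x_n/H)\md x_n .
\]
The cosine is positive near $[0,H]$, so~\eqref{eq:kato} gives $(-\Delta'+H^{-2})(\bar u\varphi)\le\bar f\psi$ and $(-\Delta'+H^{-2})(\bar v\psi)\le\bar g\varphi$. Let $Y$ be the positive, exponentially decaying fundamental solution of $-\Delta'+H^{-2}$. By the polynomial growth in~\eqref{eq:limit},
\begin{equation}\label{eq:bessel}
\bar u\varphi\le Y*(\bar f\psi),\qquad\bar v\psi\le Y*(\bar g\varphi).
\end{equation}
The heat kernel representation shows that $Y(z)/Y_0(z)$ is the mean of $\exp(-t|z|^2/H^2)$ with respect to the probability measure proportional to $t^{-(n-1)/2}\exp(-1/(4t))\md t$ on $(0,\infty)$. This ratio is at most $1-c_H|z|^2$ for $|z|\le1$, decreases in $|z|$, and decays exponentially. Hence there is $\gamma>0$ such that
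\begin{equation}\label{eq:gap}
Y(z)\cosh(\gamma|z|)<Y_0(z)\qquad\text{for all }z\ne0 .
\end{equation}

For $x,y\in\RR^{n-1}$ put $\eta(x)=\exp(-\gamma|x|)$ and
\[
\Theta(x,y)=\bar g(x)\bar f(y)\bigl[(\eta\varphi)^2(x)+(\eta\psi)^2(y)\bigr].
\]
By~\eqref{eq:limit}, $\iint Y_0(x-y)\Theta=\int\eta^2(\bar u\bar g\varphi^2+\bar v\bar f\psi^2)$ is finite. Multiply the two inequalities~\eqref{eq:bessel} by $\eta^2\bar g\varphi$ and $\eta^2\bar f\psi$, integrate and add. Since $\eta(x)^2+\eta(y)^2\le2\eta(x)\eta(y)\cosh(\gamma|x-y|)$, we obtain
\[
\iint Y_0(x-y)\,\Theta\le\iint Y(x-y)\cosh(\gamma|x-y|)\,\Theta .
\]
By~\eqref{eq:gap}, $\varphi=\psi=0$. Thus $u\le x_n\bar u/H$ for every $H$, so $u=0$, a contradiction.
\end{proof}

We return to a positive classical solution of~\eqref{eq:LE}. Decompose $f$ and $g$ into segments parallel to $e_n$ as in~\eqref{eq:layer}. Their lower endpoints lie in $\HH$, because $f=g=0$ on the boundary. An unbounded segment is given the midpoint $+\infty$. Then~\eqref{eq:sign} remains true for bounded $I$ and unbounded $J$, since $\Phi_J$ is finite and increasing.

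For $H>0$, call a segment \emph{low} if its midpoint has height less than $H$. Let $f_H(x)$ be the measure of the set of levels $t<f(x)$ for which the segment through $x$ is low, and define $g_H$ in the same way. Then $f_H$ increases with $H$ and vanishes for $x_n\ge2H$. A segment that is not low reaches height $H$, so
\begin{equation}\label{eq:mono}
f-f_H\ \text{ is nondecreasing in }x_n\text{ on }\{0<x_n<H\}.
\end{equation}
We measure the failure of monotonicity by
\[
D(H,R)=\int_{\{|x'|<R\}}(f_HV+g_HU)\md x .
\]
By~\eqref{eq:hopf}, $V(x)\le C\int_{|z'-x'|<x_n}x_n|x-z|^{-n}v_{x_n}(z)\md z'$, where $z=(z',0)$. Multiply by $f(x)$, integrate, and use $U(z)\le Cu_{x_n}(z)$. Together with the symmetric estimate and~\eqref{eq:flux}, this gives
\begin{equation}\label{eq:poly}
D(H,R)\le C\mathcal F(0,2R)\le CR^{n-1-d}\qquad(R\ge2H).
\end{equation}

\begin{lemma}\label{lem:force}
If $R\ge8\sqrt n\,H$, then
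\[
D(H,R)\le\frac{CH}R\int_{\{|x'|<3R\}}\frac{f_Hv+g_Hu}{x_n}\md x .
\]
\end{lemma}

\begin{proof}
Let $\eta(x')=\min\{1,(2-|x'|/R)_+\}$. For a segment $I$ above $x'$, put $\eta_I=\eta(x')$ if $I$ is low, and $\eta_I=0$ otherwise. The function $v$ takes the same value at both ends of a bounded segment of $f$. Hence $\int\eta f_Hv_{x_n}=0$, and likewise $\int\eta g_Hu_{x_n}=0$.

Insert $v=Gg$ and $u=Gf$. The double integrals converge absolutely: $\eta f_H$ is bounded with bounded support, $g$ is locally bounded, and $|\nabla_xG(x,y)|\le Cy_n|y|^{-n}$ for bounded $x$ and large $y$; the other term is symmetric. For segments $I$ of $f$ and $J$ of $g$ at distance $\rho=|x'-y'|$, we have $G(x,y)=K(x_n-y_n)-K(x_n+y_n)$. Adding the two identities gives
\begin{equation}\label{eq:balance}
\iint\Xi\md\sigma_f(I)\md\sigma_g(J)=0,\qquad\Xi=\eta_I(\mathcal B+\mathcal A)+\eta_J(\mathcal B-\mathcal A),
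\end{equation}
where $\Xi=0$ if neither segment is low, and otherwise
\[
\mathcal A=\iint_{I\times J}K'(x_n-y_n),\qquad
\mathcal B=-\iint_{I\times J}K'(x_n+y_n)=(n-2)c_n\iint_{I\times J}\frac{x_n+y_n}{|x-y^*|^n}.
\]
We compare $\Xi$ with
\[
\Xi_0=\iint_{I\times J}\frac{\eta_Iy_n+\eta_Jx_n}{|x-y^*|^n},
\]
whose integral is $\int\eta(f_HV+g_HU)\ge D(H,R)$. There are three cases.

If exactly one segment is low, its midpoint is the lower one. Then $(\eta_I-\eta_J)\mathcal A\ge0$ by~\eqref{eq:sign}, so $\Xi\ge c\,\Xi_0$.

If both are low and $\rho\ge8\sqrt n\,H$, then $-K''\ge c\rho^{-n}$ on $[-4H,4H]$. The integrands of $\mathcal B+\mathcal A$ and $\mathcal B-\mathcal A$ are therefore at least $cy_n\rho^{-n}$ and $cx_n\rho^{-n}$. Again $\Xi\ge c\,\Xi_0$.

If both are low and $\rho<8\sqrt n\,H$, then $\Xi\ge c\,\Xi_0-|\eta_I-\eta_J||\mathcal A|$. The last term vanishes unless $|x'|,|y'|<3R$. We have $|\eta_I-\eta_J|\le\rho/R$ and
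\[
\frac{|x_n-y_n|}{|x-y|}\le\frac{x_n+y_n}{|x-y^*|}\le CH\frac{x_n+y_n}{|x-y^*|^2}.
\]
So~\eqref{eq:G} gives
\[
|\eta_I-\eta_J||\mathcal A|\le\frac CR\iint_{I\times J}\frac{|x_n-y_n|}{|x-y|^{n-1}}
\le\frac{CH}R\iint_{I\times J}\Bigl(\frac1{x_n}+\frac1{y_n}\Bigr)G(x,y).
\]
Insert the three bounds in~\eqref{eq:balance}, and use $Gg_H\le v$ and $Gf_H\le u$.
\end{proof}

By the second part of Theorem~\ref{thm:energy} and~\eqref{eq:UV}, we can fix $\delta_1>0$ such that
\begin{equation}\label{eq:outside}
u\le Cx_nU,\quad v\le Cx_nV\qquad\text{outside }\mathcal Z:=\{x\in\HH:x_n^{\alpha+1}U(x)\ge\delta_1\}.
\end{equation}
Near a point of $\mathcal Z$, monotonicity fails by a definite amount.

\begin{lemma}\label{lem:defect}
There is $M\ge1$, depending only on $n,p,q$, such that for every $z\in\mathcal Z$
\[
\int_{Q(z)}f_{Mz_n}V\ge\frac{z_n^{n-1-d}}M,\qquad Q(z)=\{|x'-z'|<Mz_n,\ z_n/M<x_n<Mz_n\}.
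\]
\end{lemma}

\begin{proof}
By translation and scaling we may take $z=e_n$. Suppose that the inequality fails with $M=j$ for a solution $(u_j,v_j)$, for every integer $j$. By~\eqref{eq:UV}, $u_j\ge c$ in $B_{1/2}(e_n)$. Hence the functions $V_j$ are uniformly bounded below on each compact subset of $\HH$. It follows that the low parts $(f_j)_H$ with $H=j$ tend to zero in $L^1_{\rm loc}(\HH)$.

The functions $u_j,v_j$ are superharmonic and satisfy~\eqref{eq:global} uniformly. So a subsequence converges almost everywhere to a pair $(u,v)$ which satisfies~\eqref{eq:global}, with $u\ge c$ in $B_{1/2}(e_n)$. By~\eqref{eq:global}, the sources $f_j,g_j$ are uniformly integrable on each half-ball $B_R\cap\HH$, and hence converge there in $L^1$. Their masses on this half-ball are at most $CR^{n-2-\alpha}$ and $CR^{n-2-\beta}$. Thus the sources outside $B_R$ contribute at most $CR^{-\alpha}$ and $CR^{-\beta}$ to the Green potentials in $B_{R/2}\cap\HH$. Therefore $u=G(v^p)$ and $v=G(u^q)$ almost everywhere. By~\eqref{eq:mono}, $v$ agrees almost everywhere with a function nondecreasing in $x_n$. This contradicts Lemma~\ref{lem:monotone}.
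\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A solution in dimension $n\le2$ is also a solution in dimension three, so let $n\ge3$. For $pq\le1$ there is not even a positive supersolution in $\HH$, by~\cite[Lemma 2.3]{CHZ}. Let $pq>1$, and suppose that a positive classical solution exists. Either $(p,q)$ is admissible or $n=d=3$, so Proposition~\ref{prop:flux} applies.

If $d>n-1$, letting $R\to\infty$ in~\eqref{eq:flux} contradicts the positivity of $u_{x_n}v_{x_n}$ given by~\eqref{eq:hopf}. Since $d>2$, this settles $n=3$.

It remains to treat admissible pairs with $n\ge4$. Fix $H>0$, and let $R\ge(8\sqrt n+2M)H$. We estimate the integral in Lemma~\ref{lem:force}. By~\eqref{eq:outside}, the part outside $\mathcal Z$ is at most $CD(H,3R)$. By Vitali's lemma, $\mathcal Z\cap\{|x'|<3R,\ x_n<2H\}$ is covered by balls $B_{\ell_i/2}(z_i)$ centered in this set, where $\ell_i=(z_i)_n$ and the balls $B_{\ell_i/10}(z_i)$ are disjoint. By~\eqref{eq:energy} and Lemma~\ref{lem:defect},
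\[
\int_{B_{\ell_i/2}(z_i)}\frac{f_Hv+g_Hu}{x_n}\le C\ell_i^{n-1-d}\le C\int_{Q(z_i)}f_{2MH}V .
\]
The sets $Q(z_i)$ lie in $\{|x'|<4R\}$. They have bounded overlap, because $x\in Q(z_i)$ implies $\ell_i\asymp x_n$ and $|z_i-x|\le Cx_n$. Lemma~\ref{lem:force} therefore gives
\[
D(H,R)\le\frac{CH}R\,D(2MH,4R).
\]
For large $R$ we can apply this inequality $n$ times and then use~\eqref{eq:poly}:
\[
D(H,R)\le C_HR^{-n}D\bigl((2M)^nH,4^nR\bigr)\le C_HR^{-1-d}.
\]
Since $D(H,R)$ is nondecreasing in $R$, it vanishes. Thus $f_H=0$ almost everywhere for every $H$. By~\eqref{eq:mono} and continuity, $v$ is nondecreasing in $x_n$. Lemma~\ref{lem:monotone} gives $u=v=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
We may assume $n\ge4$. Note that $\alpha>2/q$.

In case (i), $\kappa=1$ and $[2+\alpha,d]$ lies strictly between the integers $\lfloor2/q\rfloor+2$ and $\lfloor2/q\rfloor+3$. In particular $d\ne n$, and the pair is admissible. The hypothesis holds for large $p$, because $d\to2+2/q$ as $p\to\infty$.

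In case (ii), put $s^2=(p+1)/(q+1)$, so that $1<s<\sqrt5$. Then $\kappa=(1+s)^2/(4s)$. Also $d\le12s^2/(5s^2-1)$, by~\eqref{eq:d} and $q\ge5$. Since
\[
s(1+s)^2-(5s^2-1)=(s-1)(s^2-2s-1)<0,
\]
we get $2<2+\alpha<d\le\kappa d<3$, and the pair is admissible.

In case (iii), $2+\alpha>n-1$ and $d\ne n$, so the pair is again admissible.
\end{proof}

\end{document}
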